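\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mgnbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\ud}{\underline{d}}
\newcommand{\p}{\partial}

\begin{document}
\title[A short proof of the large genus asymptotics]{A short proof of the large genus asymptotics of psi-class intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform large genus asymptotics of psi-class intersection numbers, conjectured by Delecroix, Goujard, Zograf and Zorich and first proved by Aggarwal. The intersection numbers are bounded above by disconnected correlators, which satisfy a linear recursion, so the quadratic term of the Dijkgraaf--Verlinde--Verlinde relation never has to be estimated. A single induction then gives the error term $O(n^2/g)$. The same method reproves the uniform asymptotics of Guo, Yang and Zagier.
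\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the results}\label{section1}

For $g\ge0$ and $n\ge1$ with $2g-2+n>0$, write $\Mgnbar$ for the moduli space of stable $n$-pointed curves of genus~$g$, and $\psi_1,\dots,\psi_n$ for the first Chern classes of its cotangent line bundles. To a tuple $\ud=(d_1,\dots,d_n)$ of nonnegative integers we attach the rescaled \emph{psi-class intersection number}
\begin{equation}\label{defU}
U(\ud):=\prod_{j=1}^n(2d_j+1)!!\int_{\Mgnbar}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{equation}
The genus $g$ of $\ud$ is determined by the dimension condition
\begin{equation}\label{dim}
\sum_{j=1}^n(d_j-1)=3g-3,
\end{equation}
and $U(\ud):=0$ if no stable pair $(g,n)$ satisfies it. Form the generating series
\[
F_g:=\sum_{n\ge1}\frac1{n!}\sum_{\ud\text{ of genus }g}U(\ud)\,s_{d_1}\cdots s_{d_n},
\qquad Z:=\exp\sum_{g\ge0}F_g .
\]
The usual KdV times are $t_d=(2d+1)!!\,s_d$.

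We take two classical facts as known. The first is the Witten--Kontsevich theorem~\cite{Wi,K}, in the form of the \emph{Virasoro constraints}~\cite{DVV}: for every $k\ge0$,
\begin{equation}\label{vira}
\p_kZ=\sum_{d\ge0}(2d+1)s_d\,\p_{d+k-1}Z+\frac12\sum_{\substack{a,b\ge0\\a+b=k-2}}\p_a\p_bZ
+\Bigl(\frac{\delta_{k,1}}8+\frac{\delta_{k,0}\,s_0^2}2\Bigr)Z,
\end{equation}
where $\p_k:=\p/\p s_k$ and $\p_{-1}:=0$. The second is the one-point formula~\cite{Wi}
\begin{equation}\label{onepoint}
\int_{\overline{\mathcal M}_{g,1}}\psi_1^{3g-2}=\frac1{24^g\,g!},\qquad g\ge1.
\end{equation}

Delecroix, Goujard, Zograf and Zorich (DGZZ) studied the normalization
\[
\G(\ud):=\frac{24^g\,g!}{(6g+2n-5)!!}\,U(\ud)
\]
and made the following prediction~\cite{DGZZ21,DGZZ20}.

\smallskip
\noindent\textbf{Conjecture A} (DGZZ). \emph{For every $C>0$,}
\begin{equation}\label{conjA}
\lim_{g\to\infty}\;\max_{1\le n\le C\log g}\;\max_{\substack{d_1,\dots,d_n\ge0\\ d_1+\dots+d_n=3g-3+n}}\bigl|\G(\ud)-1\bigr|=0.
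\end{equation}

Liu and Xu~\cite{LX} had treated the case of fixed $n,d_1,\dots,d_{n-1}$. The conjecture was proved by Aggarwal~\cite{Agg}, in the larger range $n=o(\sqrt g)$. Guo and Yang~\cite{GY} gave a second proof, and a third comes from the work of Guo, Yang and Zagier~\cite{GYZ}. For fixed~$n$, an expansion to all orders was obtained in~\cite{EGGGL}. Our aim is a much shorter proof, which gives the following quantitative form.

\begin{thm}[DGZZ--Aggarwal]\label{thm1}
There is an absolute constant $A>0$ such that
\[
\bigl|\G(\ud)-1\bigr|\le \frac{A\,n^2}{g}
\]
for every tuple $\ud$ of length $n\ge1$ and genus $g\ge An^2$. In particular, \eqref{conjA} holds for every $C>0$, and it still holds when $C\log g$ is replaced by any function that is $o(\sqrt g)$.
\end{thm}

\noindent We prove it in Section~\ref{section2}.

The idea is as follows. Written for $\log Z$, the constraints~\eqref{vira} become the Dijkgraaf--Verlinde--Verlinde (DVV) relation, which has a linear part and a nonnegative quadratic part. Dropping the quadratic part gives a linear inequality that bounds $U$ from below. To bound $U$ from above, we replace it by the larger \emph{disconnected} correlator. Since \eqref{vira} is linear in~$Z$, the disconnected correlators satisfy a recursion with the same linear part and no quadratic part. In the normalization
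\begin{equation}\label{defC}
\cC(\ud):=\frac{4^g}{3^{X}\,(X-1)!}\,U(\ud),\qquad X:=2g-2+n,
\end{equation}
of~\cite{GYZ}, this linear part is almost exactly an average. If it is applied at a smallest entry of~$\ud$, it lowers $n$ except with weight at most~$1/n$. Both bounds are therefore governed by the case $n=1$, which is~\eqref{onepoint}.

\begin{remark}
The proofs in~\cite{Agg,GYZ} also start from the DVV relation. For the upper bound they estimate the sum of the quadratic terms (\cite[Lemma~3.1]{Agg}, \cite[Lemma~3]{GYZ}), and they need an a priori bound for the factors in these terms. They then analyze an auxiliary random walk or recursion, whose boundary values come from the two-point bounds of~\cite{DGZZ21}; those bounds rest on Zograf's formula~\cite{Zog}. The proof in~\cite{GY} estimates, permutation by permutation, the explicit $n$-point formula of~\cite{BDY}. None of these steps is needed here.
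\end{remark}

\begin{remark}
Several of our ingredients come from earlier work. Discarding the quadratic term to get a lower bound appears in~\cite{DGZZ20}. Running the recursion at a smallest entry, and viewing it as a walk in~$n$ that drifts downwards, is due to Aggarwal~\cite{Agg}. The normalization~\eqref{defC}, its recursion and its relation to~$\G$ are from~\cite{GYZ}, which follows~\cite{GNYZ}. What is new, to our knowledge, is the use of disconnected correlators as a majorant, together with the direct induction that this makes possible.
\end{remark}

A different comparison function in the induction removes the restriction on~$n$ when no entry is zero. This gives a new proof of~\cite[Theorem~1]{GYZ}.

\begin{thm}[Guo--Yang--Zagier]\label{thm2}
For tuples $\ud$ of genus $g\ge1$ with all $d_j\ge1$, we have $\cC(\ud)=1/\pi+O(1/g)$, with an absolute implied constant.
\end{thm}

Section~\ref{section2} contains the complete proof of Theorem~\ref{thm1}. Section~\ref{section3}, which is not needed for it, proves Theorem~\ref{thm2}.

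\section{Disconnected correlators and proof of Theorem~\ref{thm1}}\label{section2}

\noindent\emph{Notations.}

1. Let $\cD$ be the set of tuples $\ud$, of any length $n\ge1$, whose genus~$g$ is an integer $\ge1$. Let $p_i$ be the number of entries of $\ud$ equal to~$i$. By~\eqref{dim},
\begin{equation}\label{sum3X}
\sum_{j=1}^n(2d_j+1)=3X .
\end{equation}

2. For a function $f$ on tuples, put
\[
(Lf)(\ud):=\sum_{j=2}^n(2d_j+1)\,f(d_2,\dots,d_j+d_1-1,\dots,d_n)
+\frac12\sum_{\substack{a,b\ge0\\a+b=d_1-2}}f(a,b,d_2,\dots,d_n),
\]
where terms with an entry $-1$ are omitted. We call the tuples on the right the \emph{successors} of~$\ud$. Those in the first sum are \emph{joins}; they have genus $g$ and length $n-1$. Those in the second sum are \emph{cuts}; they have genus $g-1$ and length $n+1$. In both cases $X$ drops by one.

3. Let $Z^\bullet:=\exp\sum_{g\ge1}F_g$; note that genus zero is left out. The \emph{disconnected correlators} are
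\[
U^\bullet(\ud):=\p_{d_1}\cdots\p_{d_n}Z^\bullet\big|_{s=0}.
\]
Thus $U^\bullet(\ud)$ is the sum of the products $\prod_BU(\ud_B)$ over all partitions of $\{1,\dots,n\}$ into blocks~$B$ whose subtuples $\ud_B$ lie in~$\cD$. Define $\cC^\bullet(\ud)$ by~\eqref{defC}, with $U^\bullet$ in place of~$U$.

\smallskip

Dividing \eqref{vira} by $Z$ and taking Taylor coefficients gives $U(1)=1/8$, $U(0,0,0)=1$ and, for all other tuples, the DVV relation
\begin{equation}\label{DVV}
U(\ud)=(LU)(\ud)+\frac12\sum_{\substack{a,b\ge0\\a+b=d_1-2}}\;\sum_{I\sqcup J=\{2,\dots,n\}}U(a,\ud_I)\,U(b,\ud_J).
\end{equation}
Induction on $\sum_j(2d_j+1)$ shows that $U\ge0$. Hence $U\le U^\bullet$ on~$\cD$, with equality for $n=1$.

\begin{prop}\label{prop1}
Let $\ud\in\cD$ have length $n\ge2$, and let $d_1$ be a smallest entry. Then all successors of $\ud$ lie in~$\cD$, and
\begin{equation}\label{linear}
U(\ud)\ge(LU)(\ud),\qquad
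U^\bullet(\ud)=(LU^\bullet)(\ud)+\frac{\delta_{d_1,1}}8\,U^\bullet(d_2,\dots,d_n).
\end{equation}
\end{prop}

\begin{proof}
Cuts occur only if $d_1\ge2$, and then $g\ge2$ by~\eqref{dim}. So the successors lie in~$\cD$. The inequality follows from~\eqref{DVV} and $U\ge0$. It remains to prove the identity.

Suppose $d_1=0$. The case $d_1=0$ of~\eqref{DVV} is the string equation. It says that the derivation $\p_0-\sum_d(2d+1)s_d\,\p_{d-1}$ annihilates $F_g$ for every $g\ge1$. This derivation therefore annihilates~$Z^\bullet$, which is the identity.

Suppose $d_1\ge1$. By~\eqref{dim}, a tuple of genus zero has at least three zero entries, so $Z\equiv Z^\bullet$ modulo~$s_0^3$. On the other hand, $\ud$ has no zero entry and its successors have at most two. So every value of $U^\bullet$ in~\eqref{linear} equals the corresponding derivative of $Z$ at $s=0$. The identity follows by applying $\p_{d_2}\cdots\p_{d_n}$ to~\eqref{vira}, with $k=d_1$, and setting $s=0$.
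\end{proof}

For $\ud$ as in Proposition~\ref{prop1}, put $m:=X-1=2g-3+n$, and note that
\begin{equation}\label{mbounds}
m\ge2g-1\ge g,\qquad m\ge n-1.
\end{equation}
In the normalization~\eqref{defC}, the relations~\eqref{linear} read
\begin{equation}\label{linearC}
\cC(\ud)\ge(T\cC)(\ud),\qquad
\cC^\bullet(\ud)=(T\cC^\bullet)(\ud)+\frac{\delta_{d_1,1}}{24m}\,\cC^\bullet(d_2,\dots,d_n),
\end{equation}
where $T$ is the operator $L$ with new weights: the $j$th join has weight $(2d_j+1)/(3m)$, and each cut has weight $2/(3m)$.

We treat the two bounds together by setting, for $\ud\in\cD$,
\[
E(\ud):=\max\bigl\{\pi\cC^\bullet(\ud)-1,\;1-\pi\cC(\ud)\bigr\}.
\]
This function is symmetric in the entries, and $|\pi\cC-1|\le E$ because $\cC\le\cC^\bullet$. For $n=1$, formula~\eqref{onepoint} and Stirling's formula give
\begin{equation}\label{base}
E(3g-2)=\left|\frac{3\pi\,(6g-3)!!}{54^g\,g!\,(2g-2)!}-1\right|=O(1/g).
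\end{equation}

\begin{lemma}\label{lem1}
Let $\ud$ be as in Proposition~\ref{prop1}.
\begin{enumerate}
\item[(a)] If $d_1\le1$, then all successors of $\ud$ are joins, and
\[
E(\ud)\le\frac{1+p_0}{m}+\Bigl(1+\frac1m\Bigr)E',
\]
where $E'$ is the largest value of $E$ on a successor.
\item[(b)] If $d_1\ge2$, then the cuts have total weight $q\le1/n$, the joins have total weight $1-q$, and $E(\ud)\le(TE)(\ud)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w$ be the total weight of the joins. By~\eqref{sum3X}, $w=1$ if $d_1=1$, and $w=1+(3-p_0)/(3m)$ if $d_1=0$. In both cases
\[
1-\frac{p_0}m\le w\le w+\frac{\delta_{d_1,1}}{24m}\le1+\frac1m .
\]
If $d_1=1$, then $(d_2,\dots,d_n)$ is itself a successor. So \eqref{linearC} gives
\[
\pi\cC^\bullet(\ud)\le\Bigl(1+\frac1m\Bigr)(1+E'),\qquad
\pi\cC(\ud)\ge w-wE'\ge1-\frac{p_0}m-\Bigl(1+\frac1m\Bigr)E' .
\]

(b) There are $d_1-1$ cuts, so $q=2(d_1-1)/(3m)$. By~\eqref{sum3X}, the joins have total weight $(3X-2d_1-1)/(3m)=1-q$. Since $d_1$ is a smallest entry, \eqref{dim} gives $n(d_1-1)\le3g-3$, whence $nq\le(2g-2)/m\le1$. Finally, as the weights sum to~$1$, \eqref{linearC} shows that $\pi\cC^\bullet-1=T(\pi\cC^\bullet-1)$ and $1-\pi\cC\le T(1-\pi\cC)$ at~$\ud$. Both right-hand sides are at most $(TE)(\ud)$.
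\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\varphi(1):=1$ and $\varphi(n):=n(n+3)$ for $n\ge2$. We claim that there is a constant $K\ge1$ such that
\begin{equation}\label{claim}
E(\ud)\le K\,\frac{\varphi(n)}g\qquad\text{for all }\ud\in\cD.
\end{equation}
By~\eqref{dim}, only finitely many tuples have $g\le18$ and all entries $\ge2$. Choose $K\ge1$ so that \eqref{claim} holds for these tuples and, using~\eqref{base}, for all tuples of length one. For the remaining tuples we use induction on~$X$. Let $n\ge2$, and let $d_1$ be a smallest entry.

\smallskip
\noindent\emph{Case 1: $d_1\le1$.} Not all entries are zero, so $1+p_0\le n$. Also $\varphi(n-1)\le(n-1)(n+2)$. Lemma~\ref{lem1}(a) and~\eqref{mbounds} give
\[
E(\ud)\le\frac ng+\frac n{n-1}\cdot\frac{K(n-1)(n+2)}g\le K\,\frac{n(n+3)}g .
\]

\noindent\emph{Case 2: $d_1\ge2$ and $g\ge19$.} Lemma~\ref{lem1}(b) gives
\[
E(\ud)\le K\Bigl((1-q)\frac{\varphi(n-1)}g+q\,\frac{\varphi(n+1)}{g-1}\Bigr)
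\le\frac K{ng}\Bigl((n-1)\varphi(n-1)+\frac{19}{18}\,\varphi(n+1)\Bigr),
\]
because the middle expression increases with~$q$ and $q\le1/n$. So it suffices to check that
\[
\tfrac{19}{18}\,\varphi(n+1)\le n\varphi(n)-(n-1)\varphi(n-1).
\]
For $n=2$ both sides equal~$19$. For $n\ge3$ the inequality reads $\frac{19}{18}(n+1)(n+4)\le3n^2+3n-2$, that is, $35n^2-41n-112\ge0$, which is true. This proves~\eqref{claim}.

\smallskip
To return to~$\G$, let $\ud^*:=(0,\dots,0,3g-3+n)$, of the same length and genus as~$\ud$. The string equation and~\eqref{onepoint} give $U(\ud^*)=(6g+2n-5)!!/(24^gg!)$, so
\[
\G(\ud)=\frac{U(\ud)}{U(\ud^*)}=\frac{\pi\cC(\ud)}{\pi\cC(\ud^*)}.
\]
By~\eqref{claim}, the last numerator and denominator are both within $\eta:=3Kn^2/g$ of~$1$. Take $A:=12K$. If $g\ge An^2$, then $\eta\le1/4$, and
\[
\bigl|\G(\ud)-1\bigr|\le\frac{2\eta}{1-\eta}\le4\eta=\frac{An^2}g. \qedhere
\]
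\end{proof}

\begin{remark}
The factor $n^2$ in Theorem~\ref{thm1} has the right order. Indeed (cf.~\cite{DGZZ20}), the case $d_1=1$ of~\eqref{DVV} gives
\[
\G(1,\dots,1,3g-2)=\prod_{k=2}^n\frac{6g+3k-9}{6g+2k-5}=1+\frac{(n-1)(n-6)}{12g}+O_n(g^{-2}).
\]
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{section3}

We repeat the induction, now keeping track of the entries $0$ and~$1$. Put $z(\ud):=2p_0+p_1$, and let $\cD'$ be the set of $\ud\in\cD$ with $z(\ud)\le4$. By~\eqref{dim}, $3g-3\ge n-z(\ud)$, so $n\le3g+1$ on~$\cD'$. In particular, $\cD'$ has finitely many elements of each genus.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The case $d_1=1$ of~\eqref{DVV} says that $\cC(1,\ud)=\cC(\ud)$. Deleting entries equal to~$1$ thus reduces the theorem to the tuple $(1)$ and the tuples with all entries $\ge2$. All of these lie in~$\cD'$. Put
\[
V(\ud):=\frac{1+z(\ud)}g+\frac{\chi(n)}{g^2},\qquad \chi(1):=0,\quad\chi(n):=9n\quad(n\ge2).
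\]
Since $V\le41/g$ on~$\cD'$, it suffices to show that $E\le KV$ on~$\cD'$ for some constant~$K$.

Let $g_0\ge82$ be a large absolute constant, fixed in Case~2 below independently of~$K$. Choose $K\ge6$ so that $E\le KV$ holds for the tuples of length one, by~\eqref{base}, and for the finitely many $\ud\in\cD'$ with $g<g_0$. For the other tuples we use induction on~$X$. Let $n\ge2$ and $g\ge g_0$, and let $d_1$ be a smallest entry.

\smallskip
\noindent\emph{Case 1: $d_1\le1$.} A successor arises by deleting a~$1$, or by deleting a~$0$ and lowering another entry by one. Either operation lowers $z$ by at least one. So the successors lie in~$\cD'$, and on them $V\le V(\ud)-1/g$. Since $p_0\le2$ and $V(\ud)\le1/2$, Lemma~\ref{lem1}(a) gives
\[
E(\ud)\le\frac3g+K\Bigl(1+\frac1g\Bigr)\Bigl(V(\ud)-\frac1g\Bigr)
\le KV(\ud)+\frac{3-K/2}g\le KV(\ud).
\]

\noindent\emph{Case 2: $d_1\ge2$.} Here $z=0$ on $\ud$ and on its joins, and $z\le4$ on its cuts, so the successors lie in~$\cD'$. By Lemma~\ref{lem1}(b), it suffices to show that $(TV)(\ud)\le V(\ud)$.

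As $(a,b)$ runs over the cuts, each of $a$ and $b$ takes each of the values $0,1$ at most once. The sum of $z$ over all cuts is therefore at most~$6$. Each cut has weight $2/(3m)\le1/(3g-3)$, so
\begin{align*}
(TV)(\ud)&\le(1-q)\Bigl(\frac1g+\frac{\chi(n-1)}{g^2}\Bigr)+q\Bigl(\frac1{g-1}+\frac{\chi(n+1)}{(g-1)^2}\Bigr)+\frac2{(g-1)^2}\\
&=\frac1g+\frac{2+q+(1-q)\chi(n-1)+q\chi(n+1)}{g^2}+O(g^{-3}).
\end{align*}
The implied constant is absolute, because $q\le1/2$ and $q\chi(n+1)\le14$. Moreover,
\[
(1-q)\chi(n-1)+q\chi(n+1)\le\chi(n)-3 .
\]
Indeed, the left-hand side is $27q\le15$ for $n=2$, and it is $9(n-1)+18q\le9n-3$ for $n\ge3$. Hence $(TV)(\ud)\le V(\ud)-\frac12g^{-2}+O(g^{-3})$, which is at most $V(\ud)$ once $g_0$ is large enough.
\end{proof}

\end{document}
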